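# A Cayley–Hamilton proof that Luo's conjecture fails for graph manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedl, Gill and Tillmann found a closed graph manifold whose fundamental group is not residually $K$-finite for $K=\mathrm{SL}_2,\mathrm{GL}_2,\mathrm{PSL}_2,\mathrm{PGL}_2$. Their proof and its recent correction depend on computer algebra. We give a proof by hand, less than a page long, for the same manifold. It treats all four targets and all commutative rings at once, and it uses only determinants and the Cayley–Hamilton identity from matrix theory. The argument also gives prime counterexamples that are not graph manifolds, answering a question of those authors.

## 1. Introduction

Rings are commutative with identity, and $[x,y]=xyx^{-1}y^{-1}$. The letter $K$ denotes any of $\mathrm{SL}_2,\mathrm{GL}_2,\mathrm{PSL}_2,\mathrm{PGL}_2$. The groups $\mathrm{PSL}_2(R)$ and $\mathrm{PGL}_2(R)$ are the quotients of $\mathrm{SL}_2(R)$ and $\mathrm{GL}_2(R)$ by their subgroups of scalar matrices.

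A group is *residually $K$-finite* if each non-trivial element survives under some homomorphism to $K(R)$ with $R$ a finite ring. Luo conjectured that every compact 3-manifold group is residually $\mathrm{PGL}_2$-finite (see [1, Conjecture 1.1]). We reprove the following result.

**Theorem 1** (Friedl–Gill–Tillmann [1], Gill [2]). *There is a closed graph manifold $M$ such that $\pi_1(M)$ is not residually $K$-finite for any of the four choices of $K$. In fact, there is an element $w\neq1$ of $\pi_1(M)$ that is killed by every homomorphism $\pi_1(M)\to K(R)$, for every $K$ and every ring $R$, finite or not.*

### Previous proofs

The proof in [1] constructs a universal $\mathrm{SL}_2$-representation and checks by computer that certain polynomials lie in an ideal in 12 variables. It then passes to the other targets by a comparison proposition. Gill [2] found an error in that proposition, which broke the projective cases. He repaired the proof with a Gröbner basis computation over $\mathbb Z$ in 13 variables, reported to take about 30 minutes.

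The simplest earlier proof that we know is also due to Gill [3]. It uses the Brieskorn sphere $\Sigma(2,3,7)$, which is a graph manifold if Seifert fibred spaces are counted as such. It needs no computer, and rests on determining the centres of perfect subgroups of $\mathrm{GL}_2(R)$ and $\mathrm{PGL}_2(R)$ for finite $R$ [3, §3]. The steps are to:

1. decompose $R$ into local rings;
2. exclude non-trivial perfect subgroups of the congruence kernel, by nilpotence;
3. prove a Burnside-type spanning lemma over the residue field;
4. lift the spanning property to $R$;
5. lift perfect subgroups and their centres from $\mathrm{PGL}_2$ to $\mathrm{GL}_2$.

### What is new

Section 2 proves Theorem 1 for the original manifold of [1], using a five-line lemma about matrices. It needs no computer, no universal representation, no comparison of the four residual properties, and none of the five steps above. The manifold is taken from [1], but no result of [1, 2, 3] is used. Our element $w$ is different from the one tested in [1, 2].

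Section 3 is not needed for Theorem 1. There we recover Gill's example from the same calculation and answer [1, Question 1.4]. We also extend Theorem 1 to a large class of 3-manifolds with a Seifert fibred JSJ piece.

Two ingredients have precedents. Gill [2] uses Cayley–Hamilton to shorten his machine computation. The last step of our lemma is close to the observation, used by Mathieu [4, Lemma 4], that the congruence subgroups of two ideals with zero product commute.

## 2. The proof

**Lemma 2.** *Let $R$ be a ring, and let $B,C\in\mathrm{GL}_2(R)$ satisfy $B^2C=\lambda CB^2$ for some $\lambda\in R$. Then $B^4$ commutes with every conjugate $D$ of $[C,B]$ in $\mathrm{GL}_2(R)$.*

*Proof.* Taking determinants gives $\lambda^2=1$, so $B^4$ commutes with $C$. By Cayley–Hamilton, $B^4=tB+sI$ for some $t,s\in R$. Hence $tCB=tBC$, that is, $t[C,B]=tI$. Conjugating this equation gives
$$tD=tI. \tag{1}$$
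Therefore $D(tB)=tB=(tB)D$, and so $D$ commutes with $tB+sI=B^4$. ∎

*Proof of Theorem 1.*

**The manifold.** Let $E$ be the trefoil exterior, and let $N$ be the orientable $I$-bundle over the Klein bottle. Each is Seifert fibred, with boundary an incompressible torus. Their groups have the following standard descriptions.

- $\pi_1(E)=\langle a,c\mid a^2=(ac)^3\rangle$. The boundary subgroup has as a basis the meridian $c$ and the regular fibre $a^2$, which is central.
- $\pi_1(N)=\langle b,k\mid bkb^{-1}=k^{-1}\rangle$. The boundary subgroup has basis $k,\,b^2$.

Glue $N$ to $E$ by the homeomorphism of boundary tori that takes the basis $k,\,b^2$ to the basis $c,\,ca^2$. The result is a closed graph manifold $M$. By van Kampen's theorem,
$$\pi_1(M)=\pi_1(E)*_{\mathbb Z^2}\pi_1(N)=\langle a,b,c\mid a^2=(ac)^3,\ bcb^{-1}=c^{-1},\ b^2=ca^2\rangle .$$
Put
$$w=\big[\,b^4,\ a[c,b]a^{-1}\big].$$

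**Every representation kills $w$.** Given $\rho\colon\pi_1(M)\to K(R)$, choose matrices $A,B,C$ representing $\rho(a),\rho(b),\rho(c)$. Since $b^2$ commutes with $c$, we have $B^2C=\lambda CB^2$ for some scalar $\lambda$. Lemma 2 gives $\big[B^4,\,A[C,B]A^{-1}\big]=I$, so $\rho(w)=1$.

**The element $w$ is non-trivial.** The relations give $[c,b]=c^2$ and $b^4=c^2a^4$. Hence
$$w=[\,c^2,\ ac^2a^{-1}].$$
The factor $\pi_1(E)$ embeds in the amalgamated product, so it suffices to show that this commutator is non-trivial in $\pi_1(E)$. The assignment
$$a\mapsto\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad c\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix}$$
sends both $a^2$ and $(ac)^3$ to $-I$, so it defines a homomorphism $\pi_1(E)\to\mathrm{SL}_2(\mathbb Z)$. It sends $c^2$ and $ac^2a^{-1}$ to
$$\begin{pmatrix}1&2\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\-2&1\end{pmatrix}.$$
These do not commute, since their two products have upper left entries $-3$ and $1$. Thus $w\ne1$. ∎

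## 3. Further consequences

Call an element of a group *invisible* if it is killed by every homomorphism to $K(R)$, for all four $K$ and all rings $R$.

### 3.1. Gill's example

Equation (1) also gives a short proof for the example in [3]. By Milnor [5],
$$G=\pi_1\Sigma(2,3,7)=\langle b,c,d\mid b^2=c^3=d^7=bcd\rangle,$$
this group is perfect, and $b^2$ is central of infinite order. We claim that $b^8$ is invisible.

The group $G$ is perfect and generated by $b$ and $c$, so it is the normal closure of $[c,b]$. Given $\rho\colon G\to K(R)$, choose matrices $B,C$ representing $\rho(b),\rho(c)$. They satisfy the hypothesis of Lemma 2. Moreover, $B$ is a scalar multiple of a product of conjugates of $[C,B]^{\pm1}$. By (1), $tB$ is scalar, and hence so is $B^4=tB+sI$.

In the projective cases this gives $\rho(b^4)=1$. In the other two cases $\det B=1$ because $G$ is perfect, so $B^8=\det(B^4)I=I$. This proves the claim.

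### 3.2. Prime counterexamples that are not graph manifolds

Question 1.4 of [1] asks whether Luo's conjecture has a counterexample that is prime but is not a graph manifold. To obtain one, replace the trefoil by a hyperbolic knot.

**Corollary 3.** *Let $X$ be the exterior of a hyperbolic knot in $S^3$, and glue $N$ to $X$ by any homeomorphism of their boundaries. The resulting closed manifold $M'$ is prime and is not a graph manifold, and $\pi_1(M')$ has a non-trivial invisible element.*

*Proof.* Both pieces are irreducible with incompressible boundary, so $M'$ is irreducible, hence prime. It has the hyperbolic JSJ piece $X$, so it is not a graph manifold.

The subgroup $\pi_1(X)\le\pi_1(M')$ embeds in $\mathrm{PSL}_2(\mathbb C)$ as a lattice. The elements $b^4$ and $[k,b]=k^2$ are non-trivial elements of its boundary subgroup, so they are parabolics with a common fixed point. Choose $g\in\pi_1(X)$ that moves this point. Parabolics with different fixed points do not commute, so $\big[b^4,\,g[k,b]g^{-1}\big]\neq1$. This element is invisible by Lemma 2, exactly as in Section 2. ∎

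### 3.3. Arbitrary Seifert pieces

Lemma 2 has the following generalisation, which reduces to it when $Z=B^2$.

**Lemma 4.** *Let $B,C,Z\in\mathrm{GL}_2(R)$, and suppose that $Z$ commutes with each of $B$ and $C$ up to a scalar factor. Then $Z^2$ commutes with every conjugate $D$ of $[C,B]$.*

*Proof.* Taking determinants shows, as before, that $Z^2$ commutes with $B$ and $C$. Subtract scalar matrices from $Z^2$ and $B$ to obtain, respectively,
$$X=\begin{pmatrix}x_1&x_2\\x_3&0\end{pmatrix},\qquad Y=\begin{pmatrix}y_1&y_2\\y_3&0\end{pmatrix}.$$
The equation $XY=YX$ says that $x_iy_j=x_jy_i$ for all $i,j$, that is, $x_iY=y_iX$ for all $i$. Since $X$ commutes with $C$, so does $x_iY$. Therefore $x_iCB=x_iBC$, and as in (1) we get $x_iD=x_iI$.

Thus every entry of $X$ annihilates $D-I$, so $X(D-I)=0=(D-I)X$. Hence $D$ commutes with $X$, and so with $Z^2$. ∎

**Theorem 5.** *Let $M$ be a closed, orientable, irreducible 3-manifold that is not finitely covered by a torus bundle. Suppose that its JSJ decomposition has at least one torus and at least one Seifert fibred piece. Then $\pi_1(M)$ has a non-trivial invisible element.*

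*Proof.* Let $T$ be the Bass–Serre tree of the JSJ decomposition. We use a result of Wilton and Zalesskii [6, Lemma 2.4]: if $M$ is closed, orientable, irreducible and not finitely covered by a torus bundle, then the fixed set in $T$ of every non-trivial element of $\pi_1(M)$ has diameter at most $4$.

Let $S$ be a Seifert piece, and let $v$ be the vertex of $T$ with stabiliser $\pi_1(S)$. The piece $S$ is not a thickened torus, since $M$ is not a torus bundle. So either $S\cong N$, or $S$ has a hyperbolic base orbifold and $\pi_1(S)$ contains $F_2\times\mathbb Z$ (see [6, §2.2]). In both cases $\pi_1(S)$ contains elements $p,q,z$ such that $z$ commutes with $p$ and $q$, while $z^2\ne1$ and $[p,q]\ne1$. For $N$, take $(p,q,z)=(k,b,b^2)$.

The JSJ splitting is non-trivial, so the orbit of $v$ is unbounded. Choose $g\in\pi_1(M)$ with $\operatorname{dist}(v,gv)>8$, and put $d=g[p,q]g^{-1}$. The element $[z^2,d]$ is invisible by Lemma 4.

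Suppose that $[z^2,d]=1$. Then $d$ preserves the subtree $\operatorname{Fix}(z^2)$, which contains $v$. Since $d$ fixes $gv$, it also fixes the unique point $u$ of $\operatorname{Fix}(z^2)$ nearest to $gv$. Now $z^2$ fixes $v$ and $u$, while $d$ fixes $u$ and $gv$. Hence $\operatorname{dist}(v,gv)\le4+4$, a contradiction. ∎
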